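\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[B\"acklund equivalence of Landau-Lifshitz systems]
{On Lie algebras responsible for B\"acklund equivalence of multicomponent Landau-Lifshitz systems}
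\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-curvature representations of an evolution PDE are governed by a sequence of Lie algebras $\FF^p$. Igonin and Manno found these algebras, up to nilpotent ideals, for the $n$-component Landau-Lifshitz system of Golubchik and Sokolov with $n\ge4$ and pairwise distinct anisotropy constants.

We extend their theorem to every symmetric anisotropy matrix $R$ and prove that the resulting algebras decide B\"acklund equivalence. Two such systems are connected by a B\"acklund transformation if and only if their algebras $\FF^0$ have isomorphic subalgebras of finite codimension. This condition reduces to similarity of two quadratic forms over a field of rational functions, and we solve it over both $\CC$ and $\RR$.

Over $\CC$ and for even $n$, the anisotropy can always be removed. All the systems are then connected with the vector mKdV equation, although their standard spectral curve has genus $1+(n-3)2^{n-2}$. For odd $n$, a complete invariant is the set of eigenvalues of $R$ of odd multiplicity, taken up to affine maps. For $n\ge4$ this settles a classification problem posed by Igonin, van de Leur, Manno, and Trushkov.
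\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main ideas}
\label{s:ideas}

Let $\KK$ be $\CC$ or $\RR$, and equip $V=\KK^n$ with the form $\ip vw=\sum_i v^iw^i$. A symmetric $n\times n$ matrix $R$ determines the \emph{$n$-component Landau-Lifshitz system}
\begin{equation}
\label{LL}
S_t=\Phi_R[S]:=\Big(S_{xx}+\frac32\ip{S_x}{S_x}S\Big)_x+\frac32\ip S{RS}S_x,
\qquad \ip SS=1,
\end{equation}
for a $V$-valued function $S(x,t)$. We write $\CE_R$ for its infinite prolongation and $D_x$, $D_t$ for the total derivatives.

A \emph{zero-curvature representation} (ZCR) is a pair of Lie algebra valued functions $A$, $B$ on $\CE_R$ with
\begin{equation}
\label{zc}
D_x(B)-D_t(A)+[A,B]=0.
\end{equation}
Golubchik and Sokolov \cite{GS} introduced \eqref{LL} for $R=\diag(r_1,\dots,r_n)$ and found a ZCR with a parameter on the curve
\begin{equation}
\label{curve}
\la_i^2+r_i=\la_j^2+r_j,\qquad i,j=1,\dots,n.
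\end{equation}
For pairwise distinct $r_i$ this curve has genus $1+(n-3)2^{n-2}$.

ZCRs near a point $a$ whose component $A$ involves derivatives of order at most $p$ are described, up to gauge, by homomorphisms from a Lie algebra $\FF^p(\CE_R,a)$ \cite{I12,IM}. For $n\ge4$ and pairwise distinct $r_i$, the main theorem of Igonin and Manno \cite{IM} gives these algebras up to nilpotent ideals. Their infinite-dimensional part is an algebra $L(n)$ of matrix-valued functions on \eqref{curve}.

The chief intended use of these algebras is to compare PDEs with respect to B\"acklund transformations, which we understand in the general sense of \cite{KV}. A \emph{covering} of a PDE $\CE$ is the product of an open subset of $\CE$ and a finite-dimensional manifold $W$, equipped with commuting vector fields
\[
\tilde D_x=D_x+\alpha,\qquad \tilde D_t=D_t+\beta,
\]
where $\alpha$, $\beta$ are tangent to $W$. A \emph{B\"acklund transformation} (BT) between $\CE$ and $\CE'$ is a local isomorphism from a covering of $\CE$ to a covering of $\CE'$ that respects the planes spanned by these vector fields. Every coordinate on either side must be an analytic function of finitely many coordinates on the other side. No bound is placed on $\dim W$ or on the order of derivatives, and the independent variables may change.

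In \cite[Section~1.3]{ILMT} it is asked when two systems \eqref{LL} are connected by a BT. We answer this question for $n\ge4$. The answer is expressed through the quadratic form
\begin{equation}
\label{q}
q_R(v,y)=\ip{(R-\la)v}{v}+y^2
\end{equation}
in $n+1$ variables over the field $\KK(\la)$. Its Gram matrix is $Q_R=\diag(R-\la,1)$. Put
\begin{equation}
\label{LR}
L_R=\big\{\Sigma Q_R\ \big|\ \Sigma\in\so_{n+1}(\KK[\la])\big\}.
\end{equation}
This is a Lie algebra, and it spans the orthogonal Lie algebra $\so(q_R)$ over $\KK(\la)$.

We show that a BT preserves $\so(q_R)$ up to an affine change of $\la$. Conversely, every similarity between $q_R$ and $q_{R'}$ can be turned into a Darboux matrix that carries solutions of one system to solutions of the other. The classification of the PDEs thus becomes a question about quadratic forms over $\KK(\la)$.

\subsection{The main results}

The first theorem removes all restrictions on $R$ from the main result of \cite{IM}. We need this generality because degenerate matrices, such as $R=0$, occur as representatives of B\"acklund classes.

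\begin{theorem}[Sections~\ref{s:F0}, \ref{s:Fp}]
\label{T1}
Let $n\ge4$, let $R$ be any symmetric matrix, and let $a\in\CE_R$. Then $\FF^0(\CE_R,a)\cong L_R$.

For each $p\ge1$ there is a surjective homomorphism
\[
\varphi_p\colon\FF^p(\CE_R,a)\to L_R\oplus\so_{n-1}
\]
whose first component is the natural map to $\FF^0(\CE_R,a)$. The kernel of $\varphi_p$ is nilpotent: every bracket of $2p$ of its elements vanishes.
\end{theorem}

Two Lie algebras are \emph{commensurable} if they have isomorphic subalgebras of finite codimension over $\KK$. Two quadratic forms are \emph{similar} if one is isometric to a nonzero multiple of the other. Our principal result is that the algebra in Theorem~\ref{T1} is a complete invariant.

\begin{theorem}[Sections~\ref{s:nec}, \ref{s:suf}]
\label{T2}
Let $R$, $R'$ be symmetric matrices of sizes $n,n'\ge4$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\CE_R$ and $\CE_{R'}$ are connected by a BT.
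\item[(b)] The Lie algebras $L_R$ and $L_{R'}$ are commensurable.
\item[(c)] $n=n'$, and for some $b,c\in\KK$ with $c\ne0$ the forms $q_{R'}$ and $q_{c^2R+b}$ are similar over $\KK(\la)$.
\end{enumerate}
\end{theorem}

To make (c) explicit in the real case, list the eigenvalues of $R$ as $r_1\le\dots\le r_n$ and put $r_{n+1}=+\infty$. Consider the nested, possibly empty, open intervals
\[
I_j(R)=(r_j,\,r_{n+2-j}),\qquad 1\le j\le(n+1)/2.
\]

\begin{theorem}[Section~\ref{s:class}]
\label{T3}
Let $R$, $R'$ be symmetric matrices of the same size $n\ge4$.
\begin{enumerate}
\item If $\KK=\CC$ and $n$ is even, then $\CE_R$ and $\CE_{R'}$ are always connected by a BT. Each of them is also connected by a BT with the vector mKdV equation
\begin{equation}
\label{mkdv}
v_t=v_{xxx}+\tfrac32\ip vv\,v_x,\qquad v\in\CC^{n-1}.
\end{equation}
\item If $\KK=\CC$ and $n$ is odd, then a BT exists iff some invertible affine map of $\CC$ takes the set of eigenvalues of $R$ of odd algebraic multiplicity onto the corresponding set for $R'$.
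\item If $\KK=\RR$, then a BT exists iff some increasing affine map of $\RR$ takes $I_j(R)$ onto $I_j(R')$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that the eigenvalues are pairwise distinct.

For even $n$ over $\CC$, the curve \eqref{curve} is not an invariant of BTs, and neither is its genus. On a suitable covering, the ZCR of \cite{GS} is gauge equivalent to that of the isotropic system, whose spectral parameter is rational.

For odd $n$ over $\CC$, the B\"acklund class is the isomorphism class of the hyperelliptic curve $y^2=\det(\la-R)$, of genus $(n-1)/2$, with its point at infinity marked.

Over $\RR$ and for odd $n$, the whole spectrum is an invariant up to increasing affine maps. For even $n$ the same holds with one exception: $r_{n/2+1}$ can be moved freely between its neighbours.
\end{remark}

\begin{remark}
The idea that a BT forces commensurability of prolongation algebras is due to Igonin \cite{I06,I12}. For pairwise distinct $r_i$, the implication (a)$\Rightarrow$(b) was announced without proof in \cite[Statement~1]{ILMT}, and its translation into geometric terms was left open there. We prove this implication directly. To our knowledge, the converse implication, the criterion (c), and Theorem~\ref{T3} are new.
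\end{remark}

\begin{remark}
Algebras of the form \eqref{LR} were used to construct Landau-Lifshitz hierarchies by Skrypnyk \cite{Sk}. Auto-BTs of \eqref{LL} are given in \cite{MB}, and Miura type transformations are given in \cite{ILMT}.

For $n=3$ there are two related results. Uniaxial anisotropy in the classical Landau-Lifshitz equation can be treated by a gauge transformation \cite{NS}. Lombardo and Oelen \cite{LO} related $L(3)$ to current algebras on an elliptic curve.

Our BTs are obtained by the dressing method \cite{ZS}. The additional point is to let the Darboux matrix intertwine two \emph{different} quadratic forms. The cases $n=2,3$ are not classified here.
\end{remark}

\subsection{Abbreviations, conventions, and notation}

ZCR stands for zero-curvature representation and BT for B\"acklund transformation. From now on $n\ge4$. We write $v\wedge w=vw^T-wv^T$, $|v|^2=\ip vv$, and $\FF^p=\FF^p(\CE_R,a)$. Objects attached to $R'$ carry a prime.

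Choose local coordinates $u^1,\dots,u^{n-1}$ on the sphere $|S|^2=1$. Then $x$, $t$, and $u^i_k=\pd_x^ku^i$ are coordinates on $\CE_R$. Their values at $a$ are $x_a$, $t_a$, $a^i_k$. A \emph{series} is a formal power series at $a$ in finitely many of these coordinates. It has \emph{order} $\le p$ if it does not involve $u^i_k$ for $k>p$. The symbol $\CO_p$ denotes an unspecified series of order $\le p$.

\section{Zero-curvature representations, gauge transformations, and the algebras $\FF^p$}

\subsection{A normal form for ZCRs}

We recall the construction of \cite{I12,IM} in a form that allows infinite-dimensional coefficients. Let $\mg$ be any Lie algebra. A ZCR of order $\le p$ is a pair of series $A$, $B$ with coefficients in $\mg$ such that \eqref{zc} holds and $A$ has order $\le p$. The highest derivatives in \eqref{zc} then give
\begin{equation}
\label{Btop}
B=D_x^2(A)+\CO_{p+1}.
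\end{equation}
On series with coefficients in a $\mg$-module we have the commuting operators $\hat D_x=D_x+A$ and $\hat D_t=D_t+B$. A \emph{gauge transformation} conjugates them by $g=e^\xi$, where $\xi$ is a $\mg$-valued series vanishing at $a$. The exponential is computed with coefficients in the enveloping algebra $U(\mg)$.

Write $(i,k)\succ(j,l)$ if $k>l$, or if $k=l$ and $i>j$. A ZCR is \emph{normal} if the following conditions hold.
\begin{enumerate}
\item[(N1)] For all $j$ and all $l\ge1$, the series $\pd A/\pd u^j_l$ vanishes when $u^i_k=a^i_k$ for all $(i,k)\succ(j,l-1)$.
\item[(N2)] $A$ vanishes when $u^i_k=a^i_k$ for all $(i,k)$.
\item[(N3)] $B$ vanishes when $x=x_a$ and $u^i_k=a^i_k$ for all $(i,k)$.
\end{enumerate}
The algebra $\FF^p$ is generated by the coefficients of a universal normal ZCR $(\mathbb A,\mathbb B)$ of order $\le p$, subject only to \eqref{zc} and (N1)--(N3). Normal ZCRs of order $\le p$ with coefficients in $\mg$ therefore correspond to homomorphisms $\FF^p\to\mg$. In particular, there are natural surjections $\FF^p\to\FF^k$ for $k\le p$.

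The next lemma refines the argument of \cite[Theorem~4]{IM}.

\begin{lemma}
\label{rigid}
Let $(A,B)$ be normal, and let $\sigma$ be a series with coefficients in a $\mg$-module such that $\hat D_x\sigma=0$. Then every coefficient of $A$ and of $B$ annihilates every coefficient of $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ depends on $u^j_l$, with $(j,l)$ maximal. Differentiate $\hat D_x\sigma=0$ with respect to $u^j_{l+1}$ and put $u^i_k=a^i_k$ for $(i,k)\succ(j,l)$. By (N1) we get $\pd\sigma/\pd u^j_l=0$, a contradiction. So $\sigma=\sigma(x,t)$, and (N2) gives $\sigma=\sigma(t)$.

The series $\hat D_t\sigma$ is also killed by $\hat D_x$, so it too depends only on $t$. By (N3) it equals $\pd_t\sigma$. Thus $A\sigma=B\sigma=0$, and $\pd_t\sigma$ satisfies the hypothesis of the lemma. By induction, $A\,\pd_t^k\sigma=B\,\pd_t^k\sigma=0$ for all $k$. Repeated differentiation gives $(\pd_t^mA)\,\pd_t^k\sigma=(\pd_t^mB)\,\pd_t^k\sigma=0$ for all $k,m$. It remains to put $t=t_a$.
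\end{proof}

\begin{lemma}[cf.\ {\cite[Theorems~3, 4]{IM}}]
\label{normal}
Every ZCR of order $\le p$ is gauge equivalent to exactly one normal ZCR. The gauge transformation can be chosen to involve only $x$, $t$, and $u^i_k$ with $k<p$.
\end{lemma}

\begin{proof}
Go through the pairs $(j,l)$ with $1\le l\le p$ in decreasing order. Let $Z$ be the restriction of $\pd A/\pd u^j_l$ described in (N1). Apply the gauge transformation $g$ that solves $\pd g/\pd u^j_{l-1}=gZ$ and equals $1$ at $u^j_{l-1}=a^j_{l-1}$. This achieves (N1) for $(j,l)$ and preserves it for larger pairs. Two further transformations, $g(x,t)$ and $g(t)$, achieve (N2) and (N3) in the same way.

If $g$ relates two normal ZCRs $(A,B)$ and $(A',B')$, then $D_xg+A'g-gA=0$. Apply Lemma~\ref{rigid} to the $(\mg\oplus\mg)$-module $U(\mg)$. Since $g$ has constant term $1$, we get $A'=A$ and $B'=B$.
\end{proof}

\subsection{Two zero-curvature representations}
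\label{s:two}

Put $N=\la-R$. Every element of $L_R$ is uniquely of the form $P(v)+K(\Omega)$, where $v\in V[\la]$, $\Omega\in\so_n(\KK[\la])$, and
\[
P(v)=\begin{pmatrix}0&v\\ v^TN&0\end{pmatrix},\qquad
K(\Omega)=\begin{pmatrix}\Omega N&0\\0&0\end{pmatrix}.
\]
Matrix multiplication gives
\begin{equation}
\label{br}
\begin{gathered}
{}[P(v),P(w)]=K(v\wedge w),\qquad [K(\Omega),P(v)]=P(\Omega Nv),\\
[K(\Omega_1),K(\Omega_2)]=K(\Omega_1N\Omega_2-\Omega_2N\Omega_1).
\end{gathered}
\end{equation}

Let $z^2=\la$ and $\Delta=\diag(z,\dots,z,1)$. For a matrix $X$ over $\KK((\la^{-1}))$, we define its \emph{degree} and \emph{leading coefficient} to be those of $\Delta X\Delta^{-1}$ as a series in $z$. For constant nonzero $v$ and $\Omega$ we have
\[
\deg\la^kP(v)=2k+1,\qquad \deg\la^kK(\Omega)=2k+2.
\]
So nonzero elements of $L_R$ have positive degree. By \eqref{br}, the associated graded algebra $\gr L_R$ is $L_0$, the algebra for $R=0$. It is generated in degree $1$.

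The first ZCR is that of \cite{GS,Sk}, written as
\begin{equation}
\label{lax}
\begin{aligned}
\CA&=P(S),\\
\CB&=P(S_{xx})+K(S_x\wedge S)+\Big(\la+\tfrac12\ip S{RS}+\tfrac32|S_x|^2\Big)P(S).
\end{aligned}
\end{equation}
From \eqref{br} we obtain, for every sphere-valued function $S$,
\begin{equation}
\label{laxid}
\pd_x\CB+[\CA,\CB]=P\big(\Phi_R[S]\big).
\end{equation}
For diagonal $R$, conjugation by $\diag(\la_1,\dots,\la_n,1)$, where $\la_i^2=\la-r_i$, identifies $L_R$ with the algebra $L(n)$ of \cite{ILMT,IM}.

Let $\nabla$ be the Levi-Civita connection of the sphere. In terms of it, \eqref{LL} reads
\begin{equation}
\label{geo}
S_t=\nabla_x^2S_x+\Big(\tfrac12|S_x|^2+\tfrac32\ip S{RS}\Big)S_x.
\end{equation}
Hence $[\nabla_x,\nabla_t]=S_x\wedge S_t=\nabla_x(S_x\wedge\nabla_xS_x)$, and the operators
\begin{equation}
\label{lc}
\nabla_x,\qquad \nabla_t-S_x\wedge\nabla_xS_x
\end{equation}
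commute. In an orthonormal frame they form the second ZCR. It has order $\le1$ and coefficients in $\so_{n-1}$; compare \cite[Theorem~10]{IM}. By Lemma~\ref{normal} there is a formal orthonormal frame in which this ZCR is normal. We call it the \emph{normal frame}, and we denote by $\kappa\colon\FF^p\to\so_{n-1}$, $p\ge1$, the corresponding homomorphism.

\section{The algebra $\FF^0$ for arbitrary anisotropy}
\label{s:F0}

\subsection{Generators and relations for $L_R$}

For pairwise distinct $r_i$ the following presentation is proved in \cite{ILMT}, also by means of a filtration.

\begin{lemma}
\label{pres}
The Lie algebra $L_R$ is generated by the vector space $P(V)$, with defining relations
\begin{equation}
\label{rel}
[P(v_1),[P(v_2),P(v_3)]]=\ip{v_1}{Rv_3}P(v_2)-\ip{v_1}{Rv_2}P(v_3),
\end{equation}
where $|v_1|^2=1$ and $v_2,v_3\perp v_1$.
\end{lemma}

\begin{proof}
The relations hold in $L_R$ by \eqref{br}. Let $\mathfrak P_R$ be the algebra that they define, filtered by the length of brackets. We have surjections $\mathfrak P_0\to\gr\mathfrak P_R\to\gr L_R=L_0$. So it suffices to show that $\mathfrak P_0\to L_0$ is bijective. This is clear in degrees $1$ and $2$. Let $d\ge3$ and assume bijectivity in degrees less than $d$.

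Take any orthonormal basis $e_i$ of $V$. Below, $k,l,m$ are odd and $e,f$ are even positive integers. Let $P_i^k$ and $K_{ij}^e$ be the elements of $\mathfrak P_0$ of degrees $k,e<d$ that correspond to $P(e_i)$ and $K(e_i\wedge e_j)$ multiplied by powers of $\la$. For distinct $i,j,h$ and total degree less than $d$,
\[
[P_i^k,P_j^l]=K_{ij}^{k+l},\qquad
[K_{ij}^e,P_j^k]=P_i^{k+e},\qquad
[K_{ij}^e,K_{jh}^f]=K_{ih}^{e+f}.
\]

\emph{Let $d$ be odd.} Put
\[
x_k=[P_1^k,K_{23}^{d-k}],\qquad y_k=[P_2^k,K_{31}^{d-k}],\qquad z_k=[P_3^k,K_{12}^{d-k}].
\]
We claim that $x_1=0$. For $d=3$ this is \eqref{rel}. For $d\ge5$, the Jacobi identities for $P_1^k,P_2^l,P_3^m$ and for $P_1^k,K_{21}^e,K_{13}^f$ give
\[
x_k+y_l+z_m=0\quad(k+l+m=d),\qquad x_k=y_{k+e}+z_{k+f}\quad(k+e+f=d).
\]
The first family implies that $x_k=x_*+k\delta$, $y_k=y_*+k\delta$, $z_k=z_*+k\delta$ for some elements with $x_*+y_*+z_*=-d\delta$. The second then gives $x_*=0$. By cyclic symmetry $y_*=z_*=0$, so $\delta=0$ and $x_1=0$.

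Since the basis is arbitrary, $[P_i^1,K_{jh}^{d-1}]=0$ for distinct $i,j,h$. Replacing $e_i$, $e_j$ by $(e_i\pm e_j)/\sqrt2$, we also get $[P_i^1,K_{ih}^{d-1}]=[P_j^1,K_{jh}^{d-1}]$. So the component of degree $d$ has dimension at most $n$, as required.

\emph{Let $d$ be even.} Put $s_{i,k}=[P_i^k,P_i^{d-k}]$ and $c_e=[K_{12}^e,K_{12}^{d-e}]$. Then $s_{i,k}=-s_{i,d-k}$ and $c_e=-c_{d-e}$. The Jacobi identity for $K_{12}^e,P_1^k,P_2^l$ gives
\[
c_e=s_{1,k}+s_{2,l}\qquad(k+l+e=d).
\]
If $d=4$, then $s_{i,1}+s_{j,1}=0$ for all $i\ne j$, whence $s_{1,1}=0$. If $d\ge6$, then there is $\delta$ with $s_{i,k}=s_{i,1}+(k-1)\delta$ for $i=1,2$ and $k\le d-3$. The equations $s_{i,3}=-s_{i,d-3}$ and $c_2=-c_{d-2}$ become
\[
2s_{i,1}=(2-d)\delta,\qquad 2s_{1,1}+2s_{2,1}=(4-d)\delta.
\]
So $\delta=0$, and again $s_{1,1}=0$.

As $e_1$ is an arbitrary unit vector, the bracket of the components of degrees $1$ and $d-1$ is a skew-symmetric map on $V\times V$. Hence the component of degree $d$ has dimension at most $n(n-1)/2$, as required.
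\end{proof}

\subsection{ZCRs of order zero}

\begin{lemma}
\label{zero}
Every ZCR of order $\le0$ with coefficients in $\mg$ is gauge equivalent to the image of \eqref{lax} under a homomorphism $\zeta\colon L_R\to\mg$.
\end{lemma}

\begin{proof}
Let $dA$ and $\mathsf H=\nabla dA$ be the differential and the Hessian of $A(x,t,S)$ along the sphere. Put $\eth Z=\pd_xZ+[A,Z]$, where $\pd_x$ is the partial derivative. Use $w=S_x$, $\nabla_xw$, $\nabla_x^2w$ as jet coordinates, and substitute \eqref{geo} in \eqref{zc}. The terms with $\nabla_x^2w$ and $\nabla_xw$ give
\[
B=dA(\nabla_xw)-\tfrac12\mathsf H(w,w)-\eth dA(w)+B_0(x,t,S).
\]
The remaining terms of degrees $3$, $2$, $1$ in $w$ give
\begin{equation}
\label{three}
(\nabla_w\mathsf H)(w,w)=-|w|^2dA(w),\qquad \eth\mathsf H=0,\qquad
dB_0=\eth^2dA+\tfrac32\ip S{RS}\,dA.
\end{equation}

Let $\mathsf g$ be the metric and $C=\mathsf H+A\mathsf g$. By the Ricci identity on the unit sphere, $\nabla C$ is totally symmetric. The first equation in \eqref{three} therefore says that $\nabla C=0$. The curvature operators span $\so_{n-1}$, so $C=A_0(x,t)\mathsf g$. The solutions of $\nabla df=-f\mathsf g$ are determined by their $1$-jets at a point, and so they are the linear functions of $S$. Thus $A=A_0+\theta(S)$, where $\theta$ is a linear map on $V$ depending on $x,t$.

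A gauge transformation $g(x,t)$ makes $A_0=0$. Then $\eth\mathsf H=0$ gives $\pd_x\theta=0$. The last equation in \eqref{three} shows that the form
\[
[\theta(S),[\theta(S),\theta(dS)]]+\tfrac32\ip S{RS}\theta(dS)
\]
is closed. By the Jacobi identity, its differential on tangent vectors $v_2,v_3$ equals
\[
3\Big([\theta(S),[\theta(v_2),\theta(v_3)]]+\ip S{Rv_2}\theta(v_3)-\ip S{Rv_3}\theta(v_2)\Big).
\]
The vanishing of this expression is a polynomial identity, so it extends from the formal neighbourhood to the whole sphere. By Lemma~\ref{pres}, the map $P(v)\mapsto\theta(v)$ extends to a homomorphism $\zeta\colon L_R\to\mg[[t-t_a]]$.

Put $b=B-\zeta(\CB)$. By \eqref{zc} and \eqref{laxid},
\[
D_x(b)+[\theta(S),b]=(\pd_t\theta)(S).
\]
Looking at the highest derivatives, we see that $b=b(x,t)$. The constant function $1$ and the components of $S$ are linearly independent, so $\pd_xb=0$. A gauge transformation $g(t)$ makes $b=0$. After that $\pd_t\theta=0$, so $\zeta$ takes values in $\mg$.
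\end{proof}

Let $\pi\colon\FF^0\to L_R$ correspond to the normal form of \eqref{lax}. At $x=x_a$, $t=t_a$, the first component of this normal form is $P(S-S(a))$. Its coefficients span $P(V)$, so $\pi$ is surjective. Applying Lemma~\ref{zero} to the universal ZCR, we get a homomorphism $\zeta\colon L_R\to\FF^0$. The uniqueness in Lemma~\ref{normal} gives $\zeta\circ\pi=\mathrm{id}$. Therefore
\begin{equation}
\label{F0}
\FF^0\cong L_R.
\end{equation}

\section{The algebras $\FF^p$ for arbitrary anisotropy}
\label{s:Fp}

\subsection{Preliminary computations}

Let $(A,B)$ be a ZCR of order $\le k$, where $k\ge1$. Put
\[
\sigma^{(2k)}_{ij}=\frac{\pd^2A}{\pd u^i_k\,\pd u^j_k}.
\]
If all these series vanish, put $Y_i=\pd A/\pd u^i_k$ and
\begin{equation}
\label{odd}
\sigma^{(2k-1)}_{ij}=\frac{\pd Y_j}{\pd u^i_{k-1}}-\frac{\pd Y_i}{\pd u^j_{k-1}}+[Y_i,Y_j].
\end{equation}
We regard $\sigma^{(r)}$ as a $\mg$-valued bilinear form on tangent vectors to the sphere. Let $\Gamma$ be the matrix with entries $\Gamma^l_j=\sum_m\Gamma^l_{mj}u^m_1$, where $\Gamma^l_{mj}$ are the Christoffel symbols.

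\begin{lemma}
\label{parallel}
For $r=2k$, and for $r=2k-1$ when \eqref{odd} is defined, the form $\sigma=\sigma^{(r)}$ is parallel:
\begin{equation}
\label{par}
D_x\sigma+[A,\sigma]-\Gamma^T\sigma-\sigma\Gamma=0.
\end{equation}
\end{lemma}

\begin{proof}
We use the characteristic element of Marvan \cite{Ma},
\[
\chi_i=\sum_l(-\hat D_x)^l\frac{\pd A}{\pd u^i_l},\qquad \hat D_x=D_x+\ad A.
\]
It has order $\le2k$, and $\pd\chi_i/\pd u^j_{2k}=(-1)^k\sigma^{(2k)}_{ij}$. If $\sigma^{(2k)}=0$, then
\[
\frac{\pd A}{\pd u^i_{k-1}}-\hat D_xY_i=\sum_j\sigma^{(2k-1)}_{ij}u^j_k+\CO_{k-1}.
\]
So in both cases $\chi$ has order $\le r$, and $\pd\chi_i/\pd u^j_r=\pm\sigma_{ij}$. Note that $r\ge k$.

In coordinates, \eqref{geo} has the form $u_t=F=u_3+3\Gamma u_2+\CO_1$. Linearizing \eqref{zc} and integrating by parts with respect to $\hat D_x$, we obtain
\[
\hat D_t\chi+\sum_{l=0}^3(-\hat D_x)^l\big(F_{u_l}^T\chi\big)=0.
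\]
The Christoffel symbols are symmetric, so $3D_x^2(\Gamma)-D_x(F_{u_1})$ has order $\le2$. Using this and \eqref{Btop}, we get
\[
D_t\chi-D_x^3\chi=3[A,D_x^2\chi]-3\Gamma^TD_x^2\chi+\CO_{r+1}.
\]
Differentiate with respect to $u_{r+2}$. Up to the common sign $\pm$, the left-hand side gives $3\sigma\Gamma-3D_x\sigma$, and the right-hand side gives $3[A,\sigma]-3\Gamma^T\sigma$.
\end{proof}

\subsection{The structure of the algebras $\FF^p$}

Fix $p\ge1$. For $0\le k\le p$, let $J_{2k+1}$ be the kernel of $\FF^p\to\FF^k$. For $1\le k\le p$, let $J_{2k}\subset\FF^p$ be the preimage of the ideal of $\FF^k$ generated by the coefficients of $\sigma^{(2k)}$. We get a chain of ideals
\[
J_1\supset J_2\supset\dots\supset J_{2p+1}=0.
\]
Let $\FF^p$ act on $T=\KK^{n-1}$ through $\kappa$.

\begin{lemma}
\label{layers}
Each $\FF^p$-module $J_r/J_{r+1}$ is a sum of homomorphic images of $T\otimes T$. For odd $r$ it is a sum of homomorphic images of $\Lambda^2T$. In particular, $[\ker\kappa,J_r]\subset J_{r+1}$.
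\end{lemma}

\begin{proof}
Let $r=2k$ or $r=2k-1$, and project the universal ZCR to $\mg=\FF^p/J_{r+1}$. The result has order $\le k$, and $\sigma=\sigma^{(r)}$ is defined for it.

The ideal $J_r/J_{r+1}$ is generated by the coefficients of $\sigma$. For even $r$ this is the definition. For odd $r$ these coefficients clearly lie in $J_r/J_{r+1}$, so consider the quotient by the ideal that they generate. By (N1), $Y_{n-1}=0$, and $Y_i$ vanishes when $u^j_{k-1}=a^j_{k-1}$ for all $j>i$. If $Y_j=0$ for all $j>i$, then \eqref{odd} shows that $Y_i$ is independent of these variables, so $Y_i=0$. Thus in the quotient the ZCR has order $\le k-1$. The quotient map then factors through $\FF^{k-1}$, which proves the claim.

Now write $\sigma$ in the normal frame. This does not change the span of the coefficients of its entries. It becomes a series with coefficients in the $\FF^p$-module $\mathrm{Hom}(T\otimes T,\mg)$, and \eqref{par} reads $\hat D_x\sigma=0$. By Lemma~\ref{rigid}, each of these coefficients is a homomorphism of modules. It is skew-symmetric if $r$ is odd. The sum of their images is an ideal, and hence equals $J_r/J_{r+1}$.
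\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The case $p=0$ is \eqref{F0}. For $p\ge1$, let $\varphi_p$ have the components $\FF^p\to\FF^0\cong L_R$ and $\kappa$.

For the ZCR \eqref{lc}, the form $\sigma^{(2)}$ vanishes, and $\sigma^{(1)}$ is the curvature tensor of the sphere. Hence $\kappa(J_2)=0$ and $\kappa(J_1)=\so_{n-1}$. In particular, $\varphi_p$ is surjective.

Consider the submodule $I=(J_1\cap\ker\kappa)/J_2$ of $J_1/J_2$. By Lemma~\ref{layers}, $J_1$ acts trivially on $I$. So $I$ consists of $\so_{n-1}$-invariants. For $n\ge4$ the algebra $\so_{n-1}$ is semisimple, and a sum of quotients of its adjoint module $\Lambda^2T$ has no nonzero invariants. Thus $I=0$ and $\ker\varphi_p=J_2$. Finally, $[J_2,J_r]\subset J_{r+1}$, so every bracket of $2p$ elements of $J_2$ lies in $J_{2p+1}=0$.
\end{proof}

\section{Necessary conditions for existence of B\"acklund transformations}
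\label{s:nec}

\subsection{Subalgebras of finite codimension in $L_R$}

Put $L=L_R$ and $\mathfrak s=\so(q_R)$. The $\KK[\la]$-module $L$ is free of finite rank. Since $n+1\ge5$, the $\KK(\la)$-algebra $\mathfrak s$ is absolutely simple. Part (i) below is a version of the quasi-finiteness property of \cite{I06}.

\begin{lemma}
\label{cofin}
Let $\mh\subset L$ be a subalgebra of finite codimension, and let $I$ be a nonzero ideal of $\mh$.
\begin{enumerate}
\item[(i)] $I$ contains $fL$ for some nonzero $f\in\KK[\la]$. In particular, $I$ has finite codimension and is not nilpotent.
\item[(ii)] Every endomorphism $\gamma$ of the $\mh$-module $I$ is multiplication by a polynomial in $\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel $\mh_1$ of the action of $\mh$ on $L/\mh$ has finite codimension. So some nonzero polynomial $f_1$ satisfies $f_1b\in\mh_1$ for all $b$ in a $\KK[\la]$-basis of $L$. Then $f_1[L,L]\subset\mh$. The submodule $[L,L]$ has full rank, so $f_2L\subset\mh$ for some $f_2\ne0$.

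It follows that the $\KK(\la)$-span of $I$ is a nonzero ideal of $\mathfrak s$, and hence equals $\mathfrak s$. Therefore $[f_2L,I]\subset I$ is a $\KK[\la]$-submodule of full rank in $L$.

(ii) Let $fL\subset I$. For $X,Y\in fL$ and $g\in\KK[\la]$ we have
\[
[Y,\gamma(gX)]=\gamma[gY,X]=[Y,g\gamma(X)].
\]
So $\gamma|_{fL}$ extends to a $\KK(\la)$-linear map of $\mathfrak s$ that commutes with $\ad\mathfrak s$. This map is a scalar $\epsilon\in\KK(\la)$. For $X\in I$ and $Y\in fL$ we get $[Y,\gamma X]=\gamma[Y,X]=[Y,\epsilon X]$, so $\gamma=\epsilon$ on $I$. All powers of $\epsilon$ map $I$ into $L$, so $\epsilon$ is a polynomial.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)} in Theorem~\ref{T2}]
Let $\psi\colon\mh\to\mh'$ be an isomorphism between subalgebras of finite codimension in $L_R$ and $L_{R'}$. Choose nonzero polynomials $f$, $f'$ with $fL_R\subset\mh$ and $f'L_{R'}\subset\psi(fL_R)$. By Lemma~\ref{cofin}(ii) there are polynomials $\epsilon$, $\epsilon'$ such that
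\[
\psi(\la X)=\epsilon\,\psi(X)\quad(X\in fL_R),\qquad
\psi^{-1}(\la X')=\epsilon'\psi^{-1}(X')\quad(X'\in f'L_{R'}).
\]
Then $\epsilon'(\epsilon(\la))=\la$, so $\epsilon=\alpha\la+\beta$ with $\alpha\ne0$. Let $\bar q$ be $q_R$ with $\la$ replaced by $\epsilon$. The map $\psi$ induces an isomorphism $\so(\bar q)\cong\so(q_{R'})$ over $\KK(\la)$. In particular, $n=n'$.

Through this isomorphism, the space of $q_{R'}$ becomes an absolutely irreducible $\so(\bar q)$-module of dimension $n+1$. Over the algebraic closure, the only such module is the vector module, unless $n+1=8$. In that case there are also two half-spin modules. The discriminant of $\bar q$ then has degree $7$ and is not a square. So the Galois group interchanges the half-spin modules, and neither is defined over $\KK(\la)$ (see \cite[\S8]{KMRT}).

Thus the two vector modules are isomorphic over the algebraic closure, and hence over $\KK(\la)$. An invariant bilinear form on this module is unique up to a factor, so $\bar q$ and $q_{R'}$ are similar.

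If $\KK=\RR$, then $\alpha>0$. Otherwise, for large positive $\la$, the form $\bar q$ would be definite and $q_{R'}$ indefinite. So in both cases $\alpha=c^{-2}$ for some $c\in\KK$, and $\bar q$ is isometric to $q_{c^2(R-\beta)}$.
\end{proof}

\subsection{From a B\"acklund transformation to an isomorphism}

Suppose that $\CE_R$ and $\CE_{R'}$ are connected by a BT. Identify the two coverings near a point $\tilde a$ that lies over $a\in\CE_R$ and $a'\in\CE_{R'}$. We have two coordinate systems, $(x,t,u^i_k,w)$ and $(x',t',u'^i_k,w')$, and we may assume $w(\tilde a)=0$. In this subsection, series are taken at $\tilde a$.

\begin{lemma}
\label{holo}
For some $p\ge1$ there are a subalgebra $H\subset\FF^p(\CE_R,a)$ of finite codimension and a homomorphism $\phi\colon H\to L_{R'}$ whose image has finite codimension.
\end{lemma}

\begin{proof}
We work in the Lie algebra of operators $X+\xi$. Here $X$ is a formal vector field, possibly with infinitely many nonzero components, and $\xi$ is a series with coefficients in $L_{R'}$.

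\emph{Step 1: construction of $\phi$.} For $X$ in the span of $\tilde D_{x'}$, $\tilde D_{t'}$, put
\[
\hat X=X+X(x')\CA'+X(t')\CB',
\]
where $(\CA',\CB')$ is the ZCR \eqref{lax} for $R'$. The map $X\mapsto\hat X$ is linear over functions and preserves brackets. So $\tilde D_x$ and $\tilde D_t$ give commuting operators $D_x+A$ and $D_t+B$. The pair $(A,B)$ is a ZCR of $\CE_R$ of order $\le p$ for some $p\ge1$. Its coefficients lie in the Lie algebra $\mathfrak G$ of those operators $X+\xi$ that involve only $w$ and $\pd/\pd w$.

Bring $(A,B)$ to normal form by Lemma~\ref{normal}. A gauge transformation with coefficients in $\mathfrak G$ amounts to a formal change of the coordinates $w$, followed by a gauge transformation with coefficients in $L_{R'}$. Both involve only $x$, $t$, $w$, and $u^i_k$ with $k<p$, and both are trivial over $a$. In the new gauge, $A=\rho(\mathbb A)$ and $B=\rho(\mathbb B)$ for a homomorphism $\rho\colon\FF^p\to\mathfrak G$.

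Let $H$ consist of those $y\in\FF^p$ for which the vector field part of $\rho(y)$ vanishes at $w=0$. For $y\in H$, let $\phi(y)$ be the value at $w=0$ of the $L_{R'}$-part of $\rho(y)$. Then $H$ is a subalgebra of finite codimension, and $\phi$ is a homomorphism.

\emph{Step 2: a test for membership in $\phi(H)$.} In the new gauge, let $\mathfrak D$ be the set of operators $X+\rho(\eta)$. Here $X$ has no $\pd/\pd w$ components, and $\eta$ is a series at $\tilde a$ with coefficients in $\FF^p$. By the Leibniz rule, $\mathfrak D$ is a Lie algebra and a module over scalar series. It contains $D_x+A$ and $D_t+B$, and therefore it contains $\hat D=\tilde D_{x'}+\CA'$.

For large $m$, the vector fields $\pd/\pd u'^i_m$ annihilate $x$, $t$, $w$, and all $u^j_k$ with $k<p$. They then annihilate the functions that define the gauge transformation, and so they also belong to $\mathfrak D$.

Suppose that the vector field part of an element $X+\rho(\eta)$ of $\mathfrak D$ vanishes at $\tilde a$. Then $\eta(\tilde a)\in H$, and the value of the $L_{R'}$-part at $\tilde a$ is $\phi(\eta(\tilde a))$. For such an element this value is the same in the old and the new gauge.

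\emph{Step 3: the image is large.} Compute in the old gauge and in the primed coordinates. Modulo vector fields along $w'$, we have
\[
(-\ad\hat D)^j\frac{\pd}{\pd u'^i_m}\equiv\frac{\pd}{\pd u'^i_{m-j}}\qquad(0\le j\le m)
\]
and
\[
(-\ad\hat D)^{m+1+k}\frac{\pd}{\pd u'^i_m}\equiv
\xi_{ik}:=(-D_{x'}-\ad\CA')^kP'\Big(\frac{\pd S'}{\pd u'^i}\Big)\qquad(k\ge0).
\]
All these operators lie in $\mathfrak D$. There are only finitely many coordinates $w'$. So, by Step~2, $\phi(H)$ contains a subspace of finite codimension in the span of the elements $\xi_{ik}(a')$.

Take an orthonormal basis with $e_1=S'(a')$, and use the notation $P_j^k$, $K_{ij}^e$ for the corresponding elements of $\gr L_{R'}=L_0$. By \eqref{br}, for fixed $k$ the leading terms of the $\xi_{ik}(a')$ span the same space as the elements $P_j^{k+1}$, $j\ge2$, if $k$ is even. If $k$ is odd, they span the same space as the elements $K_{1j}^{k+1}$, $j\ge2$. Hence $\gr\phi(H)$ contains these elements in all large degrees. Their brackets give $K_{ij}^e$ for $i,j\ge2$ and $P_1^k$, again in all large degrees. Thus $\phi(H)$ has finite codimension.
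\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in Theorem~\ref{T2}]
Take $H$ and $\phi$ from Lemma~\ref{holo}. By Theorem~\ref{T1}, $\phi(H\cap\ker\varphi_p)$ is a nilpotent ideal of $\phi(H)$. It vanishes by Lemma~\ref{cofin}(i). Then $\phi(H\cap J_1)$ is a finite-dimensional ideal, so it vanishes too.

Hence $\phi$ factors through the image $\mh$ of $H$ in $L_R$, which has finite codimension. If the kernel of $\mh\to\phi(H)$ were nonzero, then $\phi(H)$ would be finite-dimensional by Lemma~\ref{cofin}(i). So $\mh\cong\phi(H)$.
\end{proof}

\section{Construction of B\"acklund transformations}
\label{s:suf}

If $S$ solves \eqref{LL}, then $S(cx+\frac32bc\,t,\,c^3t)$ solves the system with the matrix $c^2R+b$. To prove (c)$\Rightarrow$(a), we may therefore assume that $q_R$ and $q_{R'}$ are similar. Write $Q=Q_R$ and $Q'=Q_{R'}$.

\subsection{A manifold of Darboux matrices}

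By Tsen's theorem, every quadratic form in at least three variables over $\CC(\la)$ is isotropic. Consequently, \emph{nondegenerate forms over $\CC(\la)$ are isometric iff they have the same dimension and the same determinant modulo squares} (see \cite{Lam}).

A matrix has degree $\le0$, in the sense of Section~\ref{s:two}, iff it is regular at $\la=\infty$ and its upper right $n\times1$ block vanishes there. The coefficient of $z^0$ then consists of the two diagonal blocks evaluated at infinity.

\begin{lemma}
\label{seed}
There are $\mu\in\KK(\la)$ with $\mu(\infty)=1$ and a matrix $M_*$ over $\KK(\la)$ with $M_*(\infty)=1$ such that $M_*^TQ'M_*=\mu Q$.
\end{lemma}

\begin{proof}
Start from any rational $M$, $\mu$ with $M^TQ'M=\mu Q$ and $\mu\ne0$. We first arrange that $\mu(\infty)=1$.

Over $\RR$, both forms have the nonzero signatures $1-n$ and $1+n$ as $\la\to+\infty$ and $\la\to-\infty$, respectively. So $\mu$ is positive at both ends. Over $\CC$ with $n$ even, taking determinants shows that $\mu$ has even order at infinity. Over $\CC$ with $n$ odd, the two determinants agree modulo squares, so we may take $\mu=1$. In each case, multiplying $M$ by a monomial gives $\mu(\infty)=1$.

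Over $\KK((\la^{-1}))$, the matrix
\[
M_0=\sqrt\mu\,\diag\big((1-R'/\la)^{-1/2}(1-R/\la)^{1/2},\,1\big)
\]
satisfies $M_0^TQ'M_0=\mu Q$ and $M_0(\infty)=1$. So $M^{-1}M_0$ is an isometry of $q_R$. By the Cartan--Dieudonn\'e theorem, it is a product of reflections in non-isotropic vectors. Approximate these vectors by vectors over $\KK(\la)$. This gives a rational isometry $C$ that is as close to $M^{-1}M_0$ as we wish in the $\la^{-1}$-adic topology. Take $M_*=MC$.
\end{proof}

Fix a nonzero polynomial $h$ such that $hM_*$ is polynomial. Let $\CV$ be the finite-dimensional space of matrices $M$ such that $\deg M\le0$ and $hM$ is polynomial. Let $\CV^\circ$ be its open subset where the coefficient of $z^0$ is invertible. For $M\in\CV^\circ$ we also have $\deg M^{-1}\le0$. Consider the nonempty algebraic set
\[
\CM=\big\{M\in\CV\ \big|\ M^TQ'M=\mu Q,\ \ M_{n+1,n+1}(\infty)=1\big\}.
\]
The leading coefficient of $M\in\CM$ is $\diag(U,1)$, where $U=U(M)$ is an orthogonal $n\times n$ matrix. In particular, $\CM\subset\CV^\circ$.

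Every matrix over $\KK((\la^{-1}))$ can be written as $\Sigma Q'$. Let $\Sigma_+$ be the polynomial part of $\Sigma$. For $\xi\in L_R$ and $M\in\CV^\circ$, write $M\xi M^{-1}=\Sigma Q'$ and put
\begin{equation}
\label{X}
\xi^M=\Sigma_+Q',\qquad X_\xi(M)=M\xi-\xi^MM=(\Sigma-\Sigma_+)Q'M.
\end{equation}
Note that
\begin{equation}
\label{close}
\deg\big(\xi^M-M\xi M^{-1}\big)\le0.
\end{equation}

\begin{lemma}
\label{tangent}
For $M\in\CM$ we have $\xi^M\in L_{R'}$. Formula \eqref{X} defines a vector field $X_\xi$ on $\CV^\circ$ that is tangent to the smooth locus of $\CM$.
\end{lemma}

\begin{proof}
The first expression for $X_\xi(M)$ shows that $hX_\xi(M)$ is polynomial. The second shows that $\deg X_\xi(M)\le0$ and that the lower right entry of $X_\xi(M)$ vanishes at infinity. So $X_\xi$ is an analytic vector field on $\CV^\circ$, and it preserves $M_{n+1,n+1}(\infty)$.

Put $G=M^TQ'M-\mu Q$. Since $\xi^TQ+Q\xi=0$, we have
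\begin{align*}
Q'(\Sigma+\Sigma^T)Q'&=(M^T)^{-1}(G\xi+\xi^TG)M^{-1},\\
X_\xi(G)&=G\xi+\xi^TG-M^TQ'(\Sigma+\Sigma^T)_+Q'M.
\end{align*}
On $\CM$, the first formula shows that $\Sigma$ is skew-symmetric, so $\xi^M\in L_{R'}$. Together, the formulas show that $X_\xi(G)$ is linear in $G$, with coefficients analytic on $\CV^\circ$. Along a trajectory of $X_\xi$, the finitely many coefficients of $G$ thus satisfy a linear homogeneous ODE. Hence the local flow of $X_\xi$ preserves $\CM$ and its smooth locus.
\end{proof}

\subsection{The transformation}

To recognize the second component of the transformed ZCR, we need one more property of \eqref{lax}.

\begin{lemma}
\label{cubic}
For every sphere-valued function $S$ we have $\deg(\CB^3-\la^3\CB)\le6$.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector of $\KK^{n+1}$, and put
\[
v_1=\big(\la+\tfrac12\ip S{RS}+\tfrac32|S_x|^2\big)S+S_{xx},\qquad v_2=e+\la^{-1}S_x.
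\]
The matrix $\CB_0=(v_1\wedge v_2)Q$ differs from $\CB$ by a matrix of degree $\le0$. It satisfies $\CB_0^3=\gamma\CB_0$, where
\[
\gamma=(v_1^TQv_2)^2-(v_1^TQv_1)(v_2^TQv_2).
\]
Using $\ip S{S_x}=0$ and $\ip S{S_{xx}}=-|S_x|^2$, we find $v_1^TQv_2=O(1)$ and
\[
-v_1^TQv_1=\la^3+\la^2|S_x|^2+O(\la),\qquad v_2^TQv_2=1-\la^{-1}|S_x|^2+O(\la^{-2}).
\]
So $\gamma=\la^3+O(\la)$, and $\deg(\CB_0^3-\la^3\CB_0)\le5$. Replacing $\CB_0$ by $\CB$ adds terms of degree $\le6$.
\end{proof}

Let $W$ be a connected component of the smooth locus of $\CM$. The following theorem gives (c)$\Rightarrow$(a) and so completes the proof of Theorem~\ref{T2}.

\begin{theorem}
\label{T4}
The equations
\begin{equation}
\label{cov}
\tilde D_xM=M\CA-\CA^MM,\qquad \tilde D_tM=M\CB-\CB^MM
\end{equation}
make $\CE_R\times W$ a covering of $\CE_R$. The function $S'=U(M)S$ satisfies \eqref{LL} with the matrix $R'$, and its ZCR \eqref{lax} is $(\CA^M,\CB^M)$. The map
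\begin{equation}
\label{iso}
(x,t,S,S_x,\dots;M)\longmapsto(x,t,S',\tilde D_xS',\dots;M)
\end{equation}
is an isomorphism $\CE_R\times W\to\CE_{R'}\times W$, and so it defines a BT.
\end{theorem}

\begin{proof}
By Lemma~\ref{tangent}, $\tilde D_x$ and $\tilde D_t$ are vector fields on $\CE_R\times W$. Since $(\CA,\CB)$ is a ZCR, \eqref{cov} gives
\begin{equation}
\label{flat}
\big([\tilde D_x,\tilde D_t]M\big)M^{-1}=-\big(\tilde D_x\CB^M-\tilde D_t\CA^M+[\CA^M,\CB^M]\big).
\end{equation}
The left-hand side has degree $\le0$, and the right-hand side lies in $L_{R'}$. So both sides vanish, and we have a covering.

Comparing leading coefficients in \eqref{close}, we find that $\CA^M=P'(S')$ and $\deg(\CB^M-\la P'(S'))\le2$. Also $|S'|^2=1$. Let $\CB'$ be given by \eqref{lax} with $R'$, $S'$, $\tilde D_x$ in place of $R$, $S$, $D_x$. Then
\[
E:=\CB^M-\CB'=K'(\Omega)+P'(v)
\]
with $\Omega$ and $v$ independent of $\la$. By \eqref{laxid} and \eqref{flat},
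\begin{equation}
\label{E}
\tilde D_xE+[P'(S'),E]=P'\big(\tilde D_tS'-\Phi_{R'}[S']\big).
\end{equation}

We show that $E=0$. Lemma~\ref{cubic} applies to $\CB'$. By \eqref{close} it also gives $\deg\big((\CB^M)^3-\la^3\CB^M\big)\le6$. Suppose that $E\ne0$ has degree $j\in\{1,2\}$ and leading coefficient $E_0$. Subtract the two cubic expressions and take the coefficient of $z^{6+j}$. We obtain
\begin{equation}
\label{E0}
\Lambda^2E_0+\Lambda E_0\Lambda+E_0\Lambda^2=E_0,\qquad
\Lambda=\begin{pmatrix}0&S'\\ S'^T&0\end{pmatrix}.
\end{equation}
If $j=2$, then $E_0=\diag(\Omega,0)$. The terms of degree $3$ in \eqref{E} give $\Omega S'=0$, so $\Lambda E_0=E_0\Lambda=0$. If $j=1$, then the terms of degree $2$ in \eqref{E} give $S'\wedge v=0$. So $E_0$ is a multiple of $\Lambda$, and $\Lambda^3=\Lambda$. In both cases \eqref{E0} forces $E_0=0$, a contradiction.

Thus $E=0$, and \eqref{E} becomes $\tilde D_tS'=\Phi_{R'}[S']$.

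Finally, $\tilde D_xM$ depends only on $M$ and $S$. So $\tilde D_x^kS'$ equals $U(M)D_x^kS$ plus a function of $M$ and the lower derivatives of $S$. Hence \eqref{iso} is triangular and invertible. It takes $\tilde D_x$ and $\tilde D_t$ to commuting vector fields that project onto the total derivatives of $\CE_{R'}$.
\end{proof}

\section{The classification with respect to B\"acklund transformations}
\label{s:class}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}, we must decide when $q_R$ and $q_{R'}$ are similar, and then allow the substitutions $R\mapsto c^2R+b$.

(1), (2). Let $\KK=\CC$. The determinant of $q_R$ is $\pm\det(\la-R)$. Multiplying the form by $\mu$ multiplies its determinant by $\mu^{n+1}$. By the consequence of Tsen's theorem recalled in Section~\ref{s:suf}, all the forms $q_R$ are similar when $n$ is even. When $n$ is odd, $q_R$ and $q_{R'}$ are similar iff $\det(\la-R)$ and $\det(\la-R')$ agree modulo squares. This means that they have the same roots of odd multiplicity.

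It remains to pass from $\CE_0$ to \eqref{mkdv}. We use the standard method of parallel frames; compare \cite{LP}. Orthonormal tangent frames $e_1,\dots,e_{n-1}$ that are parallel for the operators \eqref{lc} form a covering of $\CE_0$. Put $v^i=\ip{S_x}{e_i}$. Since $\nabla_tS_x=\nabla_xS_t$, equations \eqref{geo} and \eqref{lc} give
\[
v_t=\big(v_{xx}+\tfrac12|v|^2v\big)_x-\ip v{v_x}v+|v|^2v_x=v_{xxx}+\tfrac32|v|^2v_x.
\]
The functions $x$, $t$, the derivatives of $v$, and the orthogonal matrix $(S,e_1,\dots,e_{n-1})$ serve as coordinates on this covering. So it is also a covering of \eqref{mkdv}. Pulling it back to $\CE_R\times W\cong\CE_0\times W$ gives a BT between $\CE_R$ and \eqref{mkdv}.

(3) Let $\KK=\RR$. Suppose that $\la$ is real and is not an eigenvalue, and let $k$ be the number of eigenvalues less than $\la$. The Witt index of the real form $q_R$ at $\la$ is $\min(k,n+1-k)$. It is at least $j$ iff $\la\in I_j(R)$. So the equalities $I_j(R)=I_j(R')$ for all $j$ mean that the signatures of the two forms agree up to sign at all but finitely many real $\la$. This is clearly necessary for similarity.

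Conversely, suppose that the signatures agree up to sign. Choose a product $\mu$ of real linear factors and a sign such that $q_{R'}$ and $\mu q_R$ have equal signatures at all but finitely many real $\la$. We use Milnor's exact sequence of Witt groups \cite[Chapter~IX]{Lam},
\[
0\to W(\RR)\to W(\RR(\la))\to\bigoplus_f W\big(\RR[\la]/(f)\big)\to0.
\]
Here $f$ runs over monic irreducible polynomials, and the last nonzero map consists of the second residues.

Both forms have diagonalizations whose entries are products of real linear factors. So their residues at quadratic $f$ vanish. The residue at $f=\la-s$ is half the jump of the signature at $s$, and these jumps agree for the two forms. Therefore the class of $q_{R'}-\mu q_R$ comes from $W(\RR)$. It has signature zero, so it vanishes. The two forms have equal dimensions, and hence they are isometric.
\end{proof}

\begin{example}
For even $n$, one anisotropy constant can be changed by a Darboux matrix that is linear in $\la$, up to a scalar factor. Let $\KK=\CC$ and $R=\diag(r_1,\dots,r_n)$ with $r_1,\dots,r_{n-1}$ pairwise distinct. Let $R'$ be obtained by replacing $r_n$ with an arbitrary $r_n'$. Put
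\[
\nu=(\la-r_n)(\la-r_n'),\qquad d_i=r_i-\la\quad(i<n),\qquad d_{n+1}=1.
\]
Group the indices other than $n$ into the pairs $(1,2),\dots,(n-3,n-2),(n-1,n+1)$. For each pair $(i,j)$ there are a polynomial $\ell$ of degree $\le1$ and a constant $\gamma$ such that
\[
\nu=\ell^2+\gamma^2d_id_j.
\]
Indeed, choose $\ell$ so that $\ell^2=\nu$ at the roots of $d_id_j$. For the last pair, take $\ell$ monic of degree $1$.

Let $M_1$ have the block
\[
\begin{pmatrix}\ell&-\gamma d_j\\ \gamma d_i&\ell\end{pmatrix}
\]
in rows and columns $i,j$ for each pair, the entry $\la-r_n$ in position $(n,n)$, and zeros elsewhere. Then $M_1^TQ'M_1=\nu Q$. So $\la^{-1}M_1$ belongs to the set $\CM$ defined by $h=\la$ and $\mu=\nu/\la^2$. The proofs of Lemma~\ref{tangent} and Theorem~\ref{T4} apply to any nonempty $\CM$, so \eqref{cov} gives a BT between $\CE_R$ and $\CE_{R'}$.

For odd $n$ the indices cannot be paired in this way. Theorem~\ref{T3}(2) shows that in this case no BT produces a generic change of one constant.
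\end{example}

\end{document}
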